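\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}
\setlist{noitemsep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Halve}{\underline{Halve}}
\newcommand{\Incr}{\underline{Increment}}
\newcommand{\Over}{\underline{Overflow}}
\newcommand{\Zero}{\underline{Zero}}
\newcommand{\Halt}{\underline{Halt}}

\title{Skelet \#17 and a monotone map on polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Description}

\subsection{Introduction}
A Turing machine with five states and two symbols that halts from the blank tape does so within $\text{BB}(5)=47{,}176{,}870$ steps \cite{bb5}. In the proof of this fact, thirteen machines need individual arguments. One of them is Skelet \#17. It was reduced to a process on lists of integers by savask \cite{savask}, who also found its connection with the Gray code, and Xu \cite{xu} proved that the process runs forever. Yuan \cite{yuan} later treated a similar machine with two states and five symbols.

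Xu cuts the process into rounds, almost all of which add $2$ to a single entry of the list. Most of the work in \cite{xu} goes into finding which entry this is. That takes a recursion in $2$-adic valuations, a second speedup that groups the rounds into batches, nested inductions over the integers of odd valuation, and a count of how often each entry has grown.

We give a proof of Xu's theorem that needs none of these four steps. When lists are written as polynomials, a round is given by a one-line formula, and the formula is visibly monotone. Comparison with one explicit polynomial then shows where the rounds end, with no need to know the order in which the entries grow.

\subsection{Skelet \#17}
A \textit{state} is a list of integers $S=(a_\ell,\dots,a_1,a_0)$ with $a_0\ge -1$ and all other entries nonnegative. Its successor $P(S)$ is given by the first applicable rule below. These are the rules of \cite{savask}, with the conventions of \cite{xu}.
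\begin{itemize}
\item \Halve: If $a_0=-1$, delete $a_0$.
\item \Incr: If the rightmost odd entry is $a_i$ and $i<\ell$, add $1$ to $a_{i+1}$ and subtract $1$ from $a_0$.
\item \Over: If $a_\ell$ is the only odd entry, pass to $(0,a_\ell+1,a_{\ell-1},\dots,a_0)$.
\item \Zero: If all entries are even and $a_\ell,a_{\ell-1}$ are not both zero, pass to the state $(0,0,a_\ell+1,a_{\ell-1},\dots,a_1,a_0-1)$.
\item \Halt: Otherwise, stop.
\end{itemize}

\begin{definition}
Write $S\mapsto S'$ if finitely many rules lead from $S$ to $S'$. For $k\ge1$, put $S_k:=(0,2,4,\dots,2^{2k},0)$. The process starts at $S_1$.
\end{definition}

\begin{theorem}[Xu]\label{thm:main}
For every $k\ge 1$ we have $S_k\mapsto S_{k+1}$, and exactly one of the rules applied on the way is an \Over. Hence Skelet \#17 does not halt.
\end{theorem}

Sections \ref{sec:basics}--\ref{sec:proof} prove the statement about $S_k$ directly from the rules. The passage from the machine to the rules, which \cite{xu} quotes from \cite{savask}, is checked in Appendix \ref{app}.

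From \cite{xu} we keep the description of a run of increments (Proposition \ref{prop:count} is a form of \cite[Proposition 2.2]{xu}) and the division into rounds, which are the transitions out of Xu's ``embanked'' states. The states at the two ends of the overflowing round also appear there. What we add is the closed formula \eqref{eq:F} and the comparison argument of Section \ref{sec:barrier}. That argument is in the spirit of the least action principle for sandpiles and abelian networks \cite{flp,bl}, but uses no result about them.

\subsection{Formalization}
Xu's argument was adapted to Coq by mxdys, in almost $7{,}000$ lines, as part of the determination of $\text{BB}(5)$; see \cite{bb5}. The proof below has not been formalized, and it relies on no computer calculation.

\section{Basics}\label{sec:basics}

\subsection{States as polynomials}
We identify a state with the polynomial $\sum a_iz^i$, and record $\ell$ separately. The rules then read as follows.
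\begin{center}
\begin{tabular}{c|c|c}
Rule & Effect on the polynomial & Change in $\ell$\\
\hline
\Halve & $-1+zB$ becomes $B$ & $-1$\\
\Incr & add $z^{i+1}-1$ & $0$\\
\Over & add $z^\ell$ & $+1$\\
\Zero & add $z^\ell-1$ & $+2$
\end{tabular}
\end{center}

\begin{definition}
Let $\nu$ be the $2$-adic valuation. For $n\ge0$, put $R_n:=\sum_{t=1}^n z^{\nu(t)}$.
\end{definition}

Modulo $2$, the coefficients of $R_n$ form the Gray code of $n$. We need only three identities:
\begin{align}
R_n&=\lceil n/2\rceil+zR_{\lfloor n/2\rfloor},\label{eq:half}\\
R_{2^m-1}&=2^{m-1}+2^{m-2}z+\dots+z^{m-1},\label{eq:full}\\
R_{2^m-1}&=R_n+R_{2^m-1-n}\qquad(0\le n<2^m).\label{eq:reflect}
\end{align}
The first separates odd $t$ from even $t$, and the second follows by iterating it. The third holds because $\nu(2^m-t)=\nu(t)$ for $0<t<2^m$.

\subsection{Increments}
A run of increments moves the Gray code steadily in one direction.

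\begin{proposition}\label{prop:count}
Let $a+zB$ be a state with last entry $a$, and suppose that $B\equiv R_n \pmod 2$ with $0\le n<2^\ell$. Let $0\le d\le a+1$. In each of the following cases the next $d$ rules are all \Incr, so they lower $a$ by $d$.
\begin{enumerate}
\item (\textit{Counting up}.) If $a+n$ is odd and $n+d<2^\ell$, they add $R_{n+d}-R_n$ to $B$.
\item (\textit{Counting down}.) If $a+n$ is even and $d\le n$, they add $R_n-R_{n-d}$ to $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
After one such step the hypotheses hold for $(a-1,n\pm1,d-1)$, so we may assume $d=1$. Then $a\ge0$. Put $t=n+1$ in case (1) and $t=n$ in case (2), and let $j=\nu(t)$. Then $a\equiv t\pmod 2$, and $j<\ell$ because $0<t<2^\ell$. By \eqref{eq:half}, the lowest $j$ coefficients of $R_t$ are $t/2,\dots,t/2^j$. The same holds for $R_n$, which is $R_t$ or $R_t-z^j$. Thus $a_i\equiv t/2^i\pmod 2$ for $0\le i\le j$. The rightmost odd entry is therefore $a_j$, and \Incr{} adds $z^j$ to $B$, as claimed.
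\end{proof}

\section{The speedup}

\subsection{Conventions}
Fix $k\ge1$, and put $M:=4^k$ and $Q:=R_{M-1}$. By \eqref{eq:half} and \eqref{eq:full},
\begin{equation}\label{eq:Q}
S_k=2zQ,\qquad R_{2M-1}=2Q+z^{2k}=M+zQ.
\end{equation}
We always split a polynomial $Y\in\mathbb Z[z]$ as $Y=u+vz+z^2W$, with $u,v\in\mathbb Z$ and $W\in\mathbb Z[z]$. When $u\ge0$ and $v\ge-M$, define
\begin{equation}\label{eq:F}
F(Y)=F_k(Y):=W+R_u+z(R_{M+v}-Q).
\end{equation}

\subsection{One round}
A \textit{round} leads from one state with only even entries to the next such state.

\begin{proposition}\label{prop:round}
Let $S_k+2Y$ be a state with $\ell=2k+1$. Suppose that $u<M$ and that the coefficients of $Y$ in even degrees are nonnegative.
\begin{enumerate}
\item If $v<M$, then $S_k+2Y\mapsto S_k+2F(Y)$ with no \Over, ending with $\ell=2k+1$.
\item If $v=M$, then $S_k+2Y\mapsto S_{k+1}+2z(W+R_u-R_{2M-1})$ with exactly one \Over, ending with $\ell=2k+3$.
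\end{enumerate}
\end{proposition}

\begin{proof}
Note that $u\ge0$ and $M+2v=a_1\ge0$, so $F(Y)$ is defined. Put $X:=W+R_u$. All entries are even and $a_{2k}\ge2$, so \Zero{} applies. By \eqref{eq:Q} it gives
\[
(2u-1)+z(R_{2M-1}+2v+2zW),\qquad 2^\ell=8M.
\]
Count down $2u$ steps from $n=2M-1$. By \eqref{eq:reflect} this adds $R_{2u}=u+zR_u$ to the second bracket, and the last entry becomes $-1$. Since $R_{2M-1}=M+z(R_u+R_{M-1-u})$, \Halve{} gives
\begin{equation}\label{eq:mid}
(M+u+2v)+z(R_{M-1-u}+2X),\qquad 2^\ell=4M.
\end{equation}
Here $n=M-1-u$, and $a+n=2M+2v-1$ is odd, so we count up.

If $v<M$, we can take $a+1$ steps, arriving at $-1+z(R_{2M+2v}+2X)$. Then \Halve{} gives
\[
(M+v)+zR_{M+v}+2X,\qquad 2^\ell=2M.
\]
Now $n=M+v$ and $a=n+2X(0)\ge n$. Counting down $n$ steps leaves $2zR_{M+v}+2X$, which is $S_k+2F(Y)$.

If $v=M$, we take $a$ steps from \eqref{eq:mid}, arriving at $z(R_{4M-1}+2X)$. By \eqref{eq:full}, only the leftmost entry is odd. So \Over{} applies and adds $z^{2k+2}=z(R_{4M-1}-2R_{2M-1})$. As $S_{k+1}=2zR_{4M-1}$, the result is $S_{k+1}+2z(X-R_{2M-1})$.
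\end{proof}

\begin{example}
For $k=1$, eight rounds of type (1) give
\begin{align*}
(0,2,4,0)&\mapsto(2,2,4,0)\mapsto(2,2,6,0)\mapsto(2,2,8,0)\mapsto(2,4,8,0)\\
&\mapsto(2,4,8,2)\mapsto(2,4,8,4)\mapsto(2,4,10,4)\mapsto(2,4,12,4).
\end{align*}
A round of type (2) then gives $(0,2,2,8,12,0)$, and three more rounds lead to $S_2$.
\end{example}

\subsection{Monotonicity}
Write $Y\le Y'$ if $Y'-Y$ has no negative coefficient, and let $|Y|$ be the sum of the coefficients of $Y$.

\begin{lemma}\label{lem:mono}
On the domain of $F$, we have $|F(Y)|=|Y|+1$, and $Y\le Y'$ implies $F(Y)\le F(Y')$.
\end{lemma}

\begin{proof}
Since $|R_n|=n$, we have $|F(Y)|=|W|+u+(M+v)-(M-1)=|Y|+1$. If $Y\le Y'=u'+v'z+z^2W'$, then
\begin{equation}\label{eq:diff}
F(Y')-F(Y)=(W'-W)+(R_{u'}-R_u)+z(R_{M+v'}-R_{M+v}),
\end{equation}
and each of the three terms is $\ge0$.
\end{proof}

\section{Proof of nonhalting}\label{sec:proof}

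\subsection{A barrier}\label{sec:barrier}
Let $H_j:=1+z^2+\dots+z^{2j-2}$, with $H_0=0$, and put
\[
T:=(M-2)+(M-1)z+z^2(Q-H_k).
\]
By \eqref{eq:full} we have $T\ge0$. This polynomial is chosen so that
\begin{equation}\label{eq:T}
F(T)=T+z.
\end{equation}
Indeed, $R_{M-2}=Q-1$, so \eqref{eq:Q} gives $F(T)=(Q-H_k)+(Q-1)+z(M+zQ-Q)$, and
\[
F(T)-T-z=(2Q-M-zQ)+1-(1-z^2)H_k=-z^{2k}+1-(1-z^{2k})=0.
\]
We show that the orbit of $0$ under $F$ cannot pass $T$ without landing on it.

\begin{proposition}\label{prop:barrier}
We have $S_k\mapsto S_k+2(T+z)$ with no \Over, ending with $\ell=2k+1$.
\end{proposition}

\begin{proof}
Since $F(0)=z^{2k+1}\ge0$, Lemma \ref{lem:mono} gives $0\le F(0)\le F^2(0)\le\cdots$ and $|F^s(0)|=s$. So there is a last term $Y$ of this sequence with $Y\le T$. We claim that $Y=T$.

We have $F(Y)\le F(T)=T+z$ but $F(Y)\not\le T$. Hence $F(Y)$ and $F(T)$ have the same coefficient of $z$, namely $M$. Now take $Y'=T$ in \eqref{eq:diff}. If $u<M-2$, the second term would contain $z^{\nu(M-2)}=z$. If $v<M-1$, the third would contain $z^{1+\nu(2M-1)}=z$. Therefore $u=M-2$ and $v=M-1$, and \eqref{eq:diff} becomes
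\[
F(T)-F(Y)=(T-Y)/z^2.
\]
On the other hand, $F(Y)-Y\ge0$ has coefficient sum $1$, and its coefficient of $z$ is $M-v=1$. Thus $F(Y)=Y+z$, and \eqref{eq:T} gives
\[
F(T)-F(Y)=T-Y.
\]
These two equations force $Y=T$.

Every term of the sequence up to and including $T$ lies between $0$ and $T$, so it satisfies the hypotheses of Proposition \ref{prop:round}(1). These rounds take $S_k$ to $S_k+2F(T)$.
\end{proof}

\subsection{Endgame}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:barrier} we reach $S_k+2Y$ with $Y=T+z$, without an \Over. Here $u=M-2$, $v=M$, and
\[
W+R_u-R_{2M-1}=(Q-H_k)+(Q-1)-(2Q+z^{2k})=-(1+H_{k+1}).
\]
Put $D_j:=-z(1+H_j)$. Proposition \ref{prop:round}(2) takes us to $S_{k+1}+2D_{k+1}$ with exactly one \Over.

Each $D_j$ has only terms of odd degree and has $v<0$, so from here Proposition \ref{prop:round}(1) applies with $k+1$ in place of $k$. For $j\ge1$ the polynomial $D_j$ has $(u,v,W)=(0,-2,-zH_{j-1})$, whence
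\[
F_{k+1}(D_j)=-zH_{j-1}+z(R_{4M-2}-R_{4M-1})=D_{j-1}.
\]
Finally, $F_{k+1}(D_0)=F_{k+1}(-z)=0$. So $k+2$ rounds without an \Over{} bring us to $S_{k+1}$.

The process started at $S_1$ therefore visits every $S_k$ and never stops. By Proposition \ref{prop:machine} below, neither does the machine.
\end{proof}

\appendix
\section{From the machine to the rules}\label{app}

This reduction, with its encoding and its tape rules, is due to savask \cite{savask}. We include it to keep the paper self-contained. The transition table of Skelet \#17 is
\begin{center}
\begin{tabular}{c|ccccc}
 & A & B & C & D & E\\
\hline
0 & 1RB & 0LC & 0LD & 1RA & 0RB\\
1 & halt & 1RE & 1LC & 1LB & 0RA
\end{tabular}
\end{center}

\begin{proposition}\label{prop:machine}
If the process started at $S_1$ visits every $S_k$, then Skelet \#17 does not halt from the blank tape.
\end{proposition}

\begin{proof}
Write $\rhd$ for the head in B reading the cell to its right, and $\lhd$ for the head in C reading the cell to its left. The table gives
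\begin{gather*}
{\rhd}0\to{\lhd}0,\qquad {\rhd}10\to10{\rhd},\qquad {\rhd}110\to101{\rhd},\\
1{\lhd}\to{\lhd}1,\qquad 00{\lhd}\to11{\rhd},\qquad 010{\lhd}\to{\lhd}010,\qquad 110{\lhd}\to101{\rhd}.
\end{gather*}
Encode a state by the word $w(S):=(10)^{a_\ell}\,1(10)^{a_{\ell-1}}\cdots1(10)^{a_0}$, made of \textit{blocks} $10$ and \textit{separators} $1$. A final factor $1(10)^{-1}$ is read as empty, so \Halve{} does not change the word. All states that we meet have $\ell\ge1$. Call $S$ \textit{tidy} if the zeros among $a_\ell,\dots,a_1$ form an initial segment of length at most two. Every rule preserves tidiness.

Start from $w(S){\rhd}$ on an otherwise blank tape, with $S$ tidy and $a_0\ge0$. The head turns and moves left over separators and pairs of blocks, leaving them unchanged. When it later moves right, it passes over blocks, and at each separator it transfers one block from right to left:
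\[
{\rhd}1(10)^a\to10\,1(10)^{a-1}{\rhd}.
\]
This holds for $a\ge1$, and also for $a=0$ at the right end of the word. There are three cases, according to the rule that applies to $S$.
\begin{itemize}
\item \Incr: The head turns at the rightmost odd entry $a_i$ by $110{\lhd}\to101{\rhd}$, which transfers a block from $a_i$ to $a_{i+1}$. By tidiness $a_{i-1},\dots,a_1$ are positive, so the return trip ends at $w(P(S)){\rhd}$.
\item \Zero: The head crosses the whole word, and $00{\lhd}w(S)\to11{\rhd}w(S)$. By tidiness $a_{\ell-1},\dots,a_1$ are positive, so the return trip ends at $w(P(S)){\rhd}$.
\item \Over: The head crosses the leftmost block by $010{\lhd}\to{\lhd}010$, and then
\[
00{\lhd}0\,w(S)\to11{\rhd}0\,w(S)\to{\lhd}110\,w(S)={\lhd}w(P(S)).
\]
The next rule is \Zero, and we continue as in that case to $w(P^2(S)){\rhd}$.
\end{itemize}
Each case takes at least one step of the machine, and \Halve{} cannot repeat indefinitely. So if the process runs forever from $S$, the machine runs forever from $w(S){\rhd}$.

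The blank tape leads to $1{\rhd}\to{\lhd}1\to11{\rhd}1\to1110{\rhd}$, which encodes the tidy state $(0,0,1)$. Its successors are
\begin{gather*}
(0,1,0),\quad(1,1,-1),\quad(1,1),\quad(2,0),\quad(0,0,3,-1),\\
(0,0,3),\quad(0,1,2),\quad(1,1,1),\quad(1,2,0),\quad(0,2,2,0).
\end{gather*}
The last of these is $S_1-2z$. Since $F_1(-z)=0$, Proposition \ref{prop:round}(1) takes it to $S_1$.
\end{proof}

\end{document}
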